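# Replaying the Optimum: Network Design and Service with Delay under Poisson Arrivals in Arbitrary Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Poisson arrivals of known rates, Lu, Ren and Liu obtained ratios of expectations 27.249 for facility location with delay, 94.415 for multi-root aggregation on trees, and 24.326 for online service on trees. We improve these ratios to **3.41**, **5** and **5.86**. Our bounds hold in every finite metric, and they are attained by deterministic algorithms that need not know the rates. They are the first constant bounds for aggregation and online service beyond trees. We also prove that the natural greedy algorithm has a constant ratio, answering a question of Mari, Pawłowski, Ren and Sankowski, and we give polynomial-time constant-ratio algorithms for all three problems.

## 1. Problems and results

### 1.1 The model

Fix a connected undirected graph on a set $V$ of $n$ vertices, with nonnegative edge lengths and shortest-path distance $d$. This covers every finite metric. Requests arrive at each vertex $x$ as an independent Poisson process of rate $\lambda_x\ge0$. Put $\Lambda=\sum_x\lambda_x$.

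Request $i$ has location $x_i$ and arrival time $a_i$, and it pays its waiting time. Services and moves take no time. Their costs are those of [1], except that the graph need not be a tree.

* **Facility location (FL).** A service opens a facility $f$ for one instant, at cost $c_f\ge0$. It also pays $d(x_i,f)$ for each request it serves.
* **Multi-root aggregation (AG).** A service chooses an available root $r$ and a tree containing $r$ and the requests it serves. It pays an activation cost $c_r\ge0$ plus the length of the tree. With one root, this is rooted Steiner tree with delay.
* **Online service (OS).** A server starts at a given vertex, serves requests by visiting them, and pays the distance it travels.

Let $I_T$ be the requests arriving in $[0,T]$. The online cost $\mathrm{ALG}_T$ includes the full cost of completing $I_T$, without an end-of-input signal. Let $\mathrm{OPT}_T$ be the unrestricted offline optimum. The *ratio of expectations* is
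$$\limsup_{T\to\infty}\frac{\mathbb E\,\mathrm{ALG}_T}{\mathbb E\,\mathrm{OPT}_T}.$$
As in [1], we consider instances on which $\mathbb E\,\mathrm{OPT}_T$ grows linearly. Constants in additive error terms may depend on the instance.

### 1.2 Previous results

Mari, Pawłowski, Ren and Sankowski [3] gave a constant ratio for aggregation on a tree with one root. They asked whether the greedy algorithm has a constant ratio. They also asked whether facility location, Steiner tree and online service admit constant ratios.

Lu, Ren and Liu [2] improved the bound for single-root trees to 2.111. They also proved a lower bound above 1.408 for TCP acknowledgment, a special case of FL and AG. In [1] they obtained the three constants in the table below, assuming known rates. They left general metrics and unknown rates open. To our knowledge, the best bounds for AG and OS on general graphs were the logarithmic ones from the adversarial model.

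| Problem | Previous best | This paper | This paper, polynomial time |
|---|---|---|---|
| FL, any metric | 27.249 [1] | **3.41** | 6.81 |
| AG, trees | 94.415, polynomial time [1] | **5** | 10 |
| AG, any graph | $O(\log n)$ [5] | **5** | 15 |
| OS, trees | 24.326 [1] | **5.86** | see next row |
| OS, any metric | $O(\log n)$ [6] | **5.86** | 300 |

### 1.3 New results

**Theorem 1.** Let $C=3.41$ for FL, $C=5$ for AG, and $C=5.86$ for OS. The following hold on every graph.

(a) Given the rates, a deterministic online algorithm with finite preprocessing satisfies $\mathbb E\,\mathrm{ALG}_T\le C\,\mathbb E\,\mathrm{OPT}_T+O(1)$.

(b) A deterministic online algorithm that is not given the rates satisfies $\mathbb E\,\mathrm{ALG}_T\le C\,\mathbb E\,\mathrm{OPT}_T+O(\sqrt T)$.

These algorithms use exhaustive search. The next theorem gives efficient ones.

For FL and AG, let $c(Q)$ be the least cost of serving a set $Q$ of requests in one service. *Greedy* serves a nonempty set $Q$ of pending requests as soon as their total age reaches $c(Q)$. Ties are broken arbitrarily. "Polynomial time" refers to the work per arrival or service, on rational data, in terms of the encoding length of the instance and the pending requests.

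**Theorem 2.** The following deterministic algorithms satisfy $\mathbb E\,\mathrm{ALG}_T\le C'\,\mathbb E\,\mathrm{OPT}_T+O(1)$ on every graph.

(a) Greedy has $C'=6.81$ for FL and $C'=10$ for AG. It does not use the rates. It runs in polynomial time for FL, and for AG on trees.

(b) For AG, a polynomial-time variant of Greedy has $C'=15$. It does not use the rates.

(c) For OS with known rates, a polynomial-time algorithm has $C'=300$.

### 1.4 Method

We take the optimal schedule of an independent sample of the input, replay it at about twice its speed, and attach the real requests to it. This is the sample-and-augment idea of [7, 8, 9], in which attachment costs are bounded by nearest-neighbour distances. Neighbourhoods in space and time also underlie the lower bounds in [1, 4].

Delay creates a difficulty. A real request inherits the waiting time of the sampled request it attaches to. That waiting time depends on the whole sample, and it may be largest for the sampled requests that attract the most real ones. Lemma 4 controls this correlation by giving each sampled request a fixed capacity and analysing the resulting queue. For a mobile server under light demand we need one more inequality, Lemma 6.

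## 2. Timetables

For FL, a *structure* $S$ is a facility $f$, with cost $c(S)=c_f$. For AG, it is a tree with a chosen root $r$, and $c(S)$ is $c_r$ plus the length of the tree. In both problems,
$$c(Q)=\min_S\Big\{c(S)+\sum_{i\in Q}d(x_i,S)\Big\}.\tag{1}$$
For AG this holds because we can join the requests to $S$ by shortest paths.

Let $s_x=\min_S\{c(S)+d(x,S)\}$ be the cost of serving one request at $x$. Put $B=\max_x s_x$ for FL and AG. For OS, let $B$ be twice the diameter.

An optimal schedule may be taken to act only at arrival times. It is determined by a partition into batches (FL and AG) or by a visiting order (OS). We fix one by a deterministic tie rule.

Concatenating schedules shows that $\mathbb E\,\mathrm{OPT}_T+B$ is subadditive in $T$. By Fekete's lemma, the limit $\ell=\lim_T\mathbb E\,\mathrm{OPT}_T/T$ exists, and
$$\mathbb E\,\mathrm{OPT}_T\ge \ell T-B.\tag{2}$$
Our standing assumption is $\ell>0$.

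**Timetables for FL and AG.** A timetable $\sigma$ of length $L$ is a finite list of pairs $(t,S)$ with $t\in[0,L]$. Its cost $c(\sigma)$ is the total cost of its structures. The *price* of a request at $x$ at time $a\in[0,L]$ is
$$P_\sigma(x,a)=\min\Big\{s_x,\ \min_{(t,S)\in\sigma,\ t\ge a}\big[t-a+d(x,S)\big]\Big\}.$$

**Timetables for OS.** A timetable consists of stops $z_0,\dots,z_m$ and times $0=t_0\le\dots\le t_{m+1}=L$. Stop $z_k$ is occupied during $[t_k,t_{k+1}]$. The cost $c(\sigma)$ is the length of the closed walk $z_0,\dots,z_m,z_0$. The price is
$$P_\sigma(x,a)=\min\{t-a+2d(x,z):\ t\ge a,\ z\text{ is occupied at time }t\}.$$

In all cases $0\le P_\sigma\le B$. Define
$$J(\sigma)=\frac1L\Big(c(\sigma)+\sum_x\lambda_x\int_0^LP_\sigma(x,a)\,da\Big),\qquad J^*=\inf_{L,\sigma}J(\sigma).$$

**Following a timetable.** On arrival, assign each request to an option attaining its price.

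* In FL and AG, the option $s_x$ means immediate service. All other requests are served through their assigned structure, as in (1). Unused structures are not bought.
* In OS, a virtual server follows the timetable and makes a round trip to each request from its assigned stop. The real server moves only when a request is to be served, and it goes there directly.

All requests are served by time $L$. The cost is at most $c(\sigma)+\sum_iP_\sigma(x_i,a_i)$, plus at most $B$ for the initial position in OS. Now repeat $\sigma$ periodically. Nothing is spent after the last request is served, so
$$\mathbb E\,\mathrm{ALG}_T\le (T+L)J(\sigma)+B.\tag{3}$$
In particular $J^*\ge\ell$.

For OS we also use the policy *Chase*, which moves to every request on arrival. Its expected cost is at most $MT+B$, where
$$M=\frac1\Lambda\sum_{x,y}\lambda_x\lambda_y\,d(x,y).$$

Theorems 1 and 2 both rest on the following comparison.

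**Theorem 3.** On every graph,

* $J^*\le3.405\,\ell$ for FL;
* $J^*\le4.999\,\ell$ for AG;
* $\min\{J^*,M\}\le5.854\,\ell$ for OS.

## 3. Replaying an optimal schedule

Fix $\mu>0$. In this section, $x$ and $y$ range over vertices of positive rate.

Consider the optimal schedule for $I_H$. Let $w_j$ be the waiting time of request $j$. Let $\kappa_j$ be its connection cost in FL, and put $\kappa_j=0$ in AG and OS. Let $\mathrm{Sp}$ be the rest of the optimal cost: the openings in FL, the structures in AG, or the movement in OS.

Multiplying all service times by $\mu$ turns this schedule into a random timetable $\sigma_H$ of length $\mu H$. Its cost is at most $\mathrm{Sp}+B$.

Choose a sequence $H\to\infty$ along which the following finitely many bounded quantities converge. All limits in $H$ below are taken along this sequence.
$$v=\lim\frac{\mathbb E\,\mathrm{Sp}}H,\qquad \chi=\lim\frac{\mathbb E\sum_j\kappa_j}H,\qquad \omega=\lim\frac{\mathbb E\sum_jw_j}H,$$
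$$\xi_y=\lim\frac1{\lambda_yH}\,\mathbb E\sum_{j:\,x_j=y}(\mu w_j+\kappa_j),\qquad p_x=\lim\frac1H\,\mathbb E\int_0^HP_{\sigma_H}(x,\mu a)\,da.$$
Then $v+\chi+\omega=\ell$ and $\sum_y\lambda_y\xi_y=\mu\omega+\chi$. Also $p_x\le B$, and $p_x\le s_x$ in FL and AG.

Since $J^*\le\mathbb E J(\sigma_H)$ for every $H$,
$$J^*\le \frac v\mu+A,\qquad\text{where }A=\sum_x\lambda_xp_x.\tag{4}$$

It remains to bound $A$. Let $\beta=1$ for FL and AG, and $\beta=2$ for OS. Define the deterministic quantities
$$g_{xy}=\beta\,d(x,y)+\xi_y,\qquad N_x(r)=\sum_y\lambda_y(r-g_{xy})_+ .$$

**Lemma 4.** For every $x$,
$$\int_0^{p_x}\frac{N_x(r)}r\,dr\le\mu.$$

*Proof.* Put $G_j=\beta d(x,x_j)+\mu w_j+\kappa_j$. Attaching to the service that serves request $j$ gives
$$P_{\sigma_H}(x,\mu a)\le\mu(a_j-a)+G_j\qquad\text{for all }a\le a_j.\tag{5}$$

Fix numbers $u_y\ge0$, not all zero, and put $\eta=\sum_y\lambda_y(1-e^{-u_y})$. Consider a first-in first-out fluid queue on $[0,H]$, initially empty. Fluid enters at rate one. At time $a_j$, request $j$ removes $u_{x_j}/\eta$ units, or everything if less is present. Let $Z(t)$ be the content of the queue.

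We bound $Z$ by Kingman's martingale argument [10]. For fixed $t$, almost surely
$$Z(t)=\sup_{0\le r\le t}Y_r,\qquad Y_r=r-\sum_{j:\ t-r\le a_j\le t}u_{x_j}/\eta .$$
The process $Y$ has stationary independent increments, and
$$\mathbb E\,e^{\eta Y_r}=\exp\Big(r\eta-r\sum_y\lambda_y(1-e^{-u_y})\Big)=1.$$
So $e^{\eta Y_r}$ is a nonnegative martingale of mean one. The maximal inequality gives $\Pr(Z(t)>z)\le e^{-\eta z}$. Hence $\mathbb EZ(t)\le1/\eta$.

If the fluid entering at time $a$ is removed by request $j$, apply (5) to this pair. If it is never removed, bound the price by $B$. The total time spent in the queue by all the fluid is $\int_0^HZ$. Therefore, on every input,
$$\int_0^HP_{\sigma_H}(x,\mu a)\,da\le\mu\int_0^HZ(t)\,dt+\sum_j\frac{u_{x_j}}\eta\,G_j+B\,Z(H).$$

The coefficient of $G_j$ depends only on the location of $j$. We can therefore take expectations without any independence assumption on the $G_j$. Dividing by $H$ and passing to the limit gives
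$$p_x\le\frac1\eta\Big(\mu+\sum_y\lambda_yu_yg_{xy}\Big).$$
By the definition of $\eta$, this says
$$\sum_y\lambda_y\big[p_x(1-e^{-u_y})-u_yg_{xy}\big]\le\mu,$$
which also holds when all $u_y$ are zero.

Finally, optimize each $u_y$ separately. For $p,g\ge0$,
$$\sup_{u\ge0}\big[p(1-e^{-u})-ug\big]=\int_0^p\frac{(r-g)_+}r\,dr.$$
Indeed, both sides equal $0$ if $g\ge p$, equal $p$ if $g=0$, and equal $p-g-g\ln(p/g)$ otherwise. ∎

Next fix $q>0$, and put
$$\phi=(1+q)e^{-q},\qquad \theta=2\mu/q^2.$$
Choose $\theta_+,\theta_->0$ with $1/\theta_++1/\theta_-=1/\theta$. We allow $\theta_-=\infty$, with the convention $\infty\cdot0=0$.

The *weight* of an ordered list of requests, numbered $1,\dots,k$, is
$$p_{x_k}+\sum_{i=1}^{k-1}\Big[\beta\,d(x_i,x_{i+1})+\theta_+(a_{i+1}-a_i)_++\theta_-(a_i-a_{i+1})_+\Big].$$

**Lemma 5.** Partition $I_H$ into ordered lists by any rule, which may depend on the whole input. Let $\mathcal W_H$ be the total weight of the lists. Then
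$$\phi A\le\mu\omega+\chi+\liminf\frac{\mathbb E\,\mathcal W_H}H.$$

*Proof.* Give each request the truncated nearest-neighbour distance
$$D_i=\min\Big\{p_{x_i},\ \min_{j\ne i}\big[g_{x_ix_j}+\theta_+(a_j-a_i)_++\theta_-(a_i-a_j)_+\big]\Big\}.$$

*Upper bound.* For the last request of a list, use $D_i\le p_{x_i}$. For any other request, let $j$ be its successor. Each request is the successor of at most one other, so $\sum_iD_i\le\mathcal W_H+\sum_j\xi_{x_j}$. Thus
$$\mathbb E\sum_iD_i\le\mathbb E\,\mathcal W_H+H(\mu\omega+\chi).\tag{6}$$

*Lower bound.* Let $D(x,a)$ be the distance of an extra request $(x,a)$ inserted into $I_H$. The Mecke formula [11, Theorem 4.1], called Poisson insertion in [1], gives
$$\mathbb E\sum_iD_i=\sum_x\lambda_x\int_0^H\mathbb E\,D(x,a)\,da.$$
For $r<p_x$, the event $D(x,a)>r$ says that a fixed region contains no request. At location $y$, this region is a time interval of length at most $(r-g_{xy})_+/\theta$. Hence
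$$\mathbb E\,D(x,a)\ge\int_0^{p_x}e^{-N_x(r)/\theta}\,dr.$$

We show that this integral is at least $\phi p_x$. Assume $p_x>0$ and put $\nu=p_xe^{-q}$. Minimizing over $z\ge0$ gives
$$e^{-z}+\frac\nu r z\ \ge\ \begin{cases}1,&0<r\le\nu,\\[2pt] \dfrac\nu r\Big(1+\ln\dfrac r\nu\Big),&r\ge\nu.\end{cases}$$
Substitute $z=N_x(r)/\theta$ and integrate over $(0,p_x)$. By Lemma 4, the second term on the left contributes at most $\nu\mu/\theta=\nu q^2/2$. The right side integrates to $\nu(1+q+q^2/2)$. Therefore
$$\int_0^{p_x}e^{-N_x(r)/\theta}\,dr\ge\nu(1+q)=\phi p_x.$$
So $\mathbb E\sum_iD_i\ge H\phi A$. Combine this with (6). ∎

## 4. Proof of Theorem 3

### 4.1 Facility location

Take $\theta_+=\theta$ and $\theta_-=\infty$. Make one list from each optimal batch, in order of arrival.

Suppose the batch is served at facility $f$. Then $d(x_i,x_{i+1})\le\kappa_i+\kappa_{i+1}$ and $p_{x_k}\le s_{x_k}\le c_f+\kappa_k$. The time gaps sum to $a_k-a_1\le w_1$. So the list has weight at most
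$$c_f+2\sum_i\kappa_i+\theta\sum_iw_i.$$
Lemma 5 gives
$$\phi A\le v+3\chi+(\mu+\theta)\omega.$$

Choose $\mu=4/9$ and $q=0.59$. Then $\phi>0.8813$ and $\mu+\theta<3$. By (4),
$$J^*\le\Big(2.25+\frac1{0.8813}\Big)v+\frac3{0.8813}(\chi+\omega)\le3.405\,\ell.$$

### 4.2 Multi-root aggregation

Take $\theta_+=\theta_-=2\theta$. For each optimal service, with structure $S$ and root $r$, list its requests in the order of a depth-first tour from $r$.

The tour uses every edge twice, and $p_{x_k}\le c_r+d(x_k,r)$. Hence
$$p_{x_k}+\sum_{i<k}d(x_i,x_{i+1})\le2c(S).$$
The requests have a common service time, so $|a_i-a_{i+1}|\le w_i+w_{i+1}$. The list therefore has weight at most $2c(S)+4\theta\sum_iw_i$. Lemma 5 gives
$$\phi A\le2v+(\mu+4\theta)\omega.$$

Choose $\mu=0.505$ and $q=1.2$. Then $\phi>0.6626$ and $\mu+4\theta<3.311$. By (4),
$$J^*\le\Big(\frac1{0.505}+\frac2{0.6626}\Big)v+\frac{3.311}{0.6626}\,\omega\le4.999\,\ell.$$

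### 4.3 Online service

Use a single list containing all requests in the optimal visiting order. Its consecutive distances sum to at most $\mathrm{Sp}$, and $p_{x_k}\le B$.

Request $i+1$ is served no earlier than $a_i$, so $(a_i-a_{i+1})_+\le w_{i+1}$. The backward gaps thus sum to at most $\sum_iw_i$. By telescoping, the forward gaps sum to at most $H+\sum_iw_i$. Lemma 5 gives
$$\phi A\le2v+(\mu+\theta_++\theta_-)\omega+\theta_+.\tag{7}$$

The constant term $\theta_+$ is too large when $\ell$ is small. The next lemma shows that Chase is good in that case.

**Lemma 6.** $M\le\max\{4v,\ 16v\omega\}$.

*Proof.* Assume $M>0$ and fix $\gamma\in(0,1]$. Extend the arrival process beyond $H$. Keep each request independently with probability $\gamma$. Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$. The optimal schedule for $I_H$ does not depend on these extra random choices.

*A chain of requests.* Let $y_0$ be the server's initial vertex and put $b_0=0$. The $k$th chain request is the first kept request that arrives after $b_{k-1}$. Write $y_k$ for its location and $\alpha_k$ for its arrival time, and put
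$$d_k=d(y_{k-1},y_k),\qquad b_k=\alpha_k+\frac{2d_kU_k}{\gamma M}.$$
Let $K$ be the number of chain requests arriving by time $H$.

By the strong Markov property, $y_1,y_2,\dots$ are independent with law $\lambda/\Lambda$. Likewise, the gaps $\alpha_k-b_{k-1}$ are independent exponentials of mean $1/(\gamma\Lambda)$. For $k\ge2$, it follows that $\mathbb Ed_k=M/\Lambda$ and $\mathbb E(b_k-\alpha_k)=1/(\gamma\Lambda)$.

Apply the strong law of large numbers to even and odd indices separately. Almost surely,
$$\frac KH\to\frac{\gamma\Lambda}2,\qquad \frac1H\sum_{k\le K}d_k\to\frac{\gamma M}2.\tag{8}$$

*Comparison with the optimum.* Let $\Phi_k$ be the distance from $y_k$ to the optimal server after all its moves at times up to $b_k$. Thus $\Phi_0=0$. Let $L_k$ be the distance that server travels during $(b_{k-1},b_k]$. For $k\le K$, let $\hat w_k$ be the optimal waiting time of the $k$th chain request.

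If $\hat w_k\le b_k-\alpha_k$, the optimal server visits $y_k$ during this interval, and so
$$L_k\ge(d_k-\Phi_{k-1})+\Phi_k.$$
In every case, the triangle inequality gives $\Phi_k\le d_k+\Phi_{k-1}+L_k$. Together these give
$$d_k+\Phi_k-\Phi_{k-1}\le L_k+2d_k\,\mathbf 1\Big[\frac{2d_kU_k}{\gamma M}<\hat w_k\Big].$$

Condition on the input, the kept set, and $U_1,\dots,U_{k-1}$. These determine $d_k$, $\hat w_k$, and whether $k\le K$. The last term then has conditional expectation at most $\gamma M\hat w_k$.

The chain consists of distinct kept requests, so $\mathbb E\sum_{k\le K}\hat w_k\le\gamma\,\mathbb E\sum_jw_j$. Summing over $k\le K$ yields
$$\mathbb E\sum_{k\le K}d_k\le\mathbb E\,\mathrm{Sp}+\gamma^2M\,\mathbb E\sum_jw_j.$$
By (8) and Fatou's lemma,
$$M(\gamma/2-\gamma^2\omega)\le v.$$
If $\omega\le1/4$, take $\gamma=1$ to get $M\le4v$. Otherwise take $\gamma=1/(4\omega)$ to get $M\le16v\omega$. ∎

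We now finish the proof for OS. Choose $\mu=0.42$ and $q=4/3$, so that $\theta=0.4725$ and $\phi>0.615$. Take $\theta_+=\frac85\theta=0.756$ and $\theta_-=\frac83\theta=1.26$.

Since $(v-3\omega)^2\ge0$, we have $16v\omega\le(v+\omega)(v+9\omega)$. Lemma 6 therefore gives
$$M\le\ell\max\{4,\ v+9\omega\}.$$
If $v+9\omega\le5.85$, then $M\le5.85\,\ell$ and we are done.

Otherwise $\theta_+\le0.1293\,(v+9\omega)$. Then (7) gives
$$\phi A\le2v+2.436\,\omega+0.1293\,(v+9\omega)\le2.13\,v+3.6\,\omega.$$
By (4),
$$J^*\le\Big(\frac1{0.42}+\frac{2.13}{0.615}\Big)v+\frac{3.6}{0.615}\,\omega\le5.854\,\ell.$$
This proves Theorem 3. ∎

## 5. Proof of Theorem 1

Let $J_L^*$ be the infimum of $J$ over timetables of length $L$. We first show that
$$J_L^*\le J^*+(\Lambda B^2+B)/L.\tag{9}$$

Repeat any timetable $\sigma$ forever, and cut it into windows of length $L$. An option attaining a price involves a wait of at most $B$. Cutting therefore raises prices only in the last $B$ time units of a window, and by at most $B$. Closing the walk of a window in OS costs at most $B$. So the long-run average of $J$ over the windows is at most $J(\sigma)+(\Lambda B^2+B)/L$. This proves (9).

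For fixed $L$, a finite search finds a timetable with $J\le J_L^*+1/L$. Indeed, rounding all times up to a grid of mesh $\delta$ dividing $L$ raises each price by at most $\delta$. At one grid time, no structure needs to be listed twice, and a walk can be shortcut to at most $n+1$ stops. Only finitely many candidates remain.

**(a) Known rates.** Compute such timetables $\sigma_L$ for $L=1,2,\dots$, until
$$(\Lambda B^2+B+1)/L\le10^{-4}J(\sigma_L).$$
This terminates because $J^*\ge\ell>0$. By (9), the result satisfies $J(\sigma_L)\le J^*/(1-10^{-4})$.

Follow $\sigma_L$ periodically. In OS, use Chase instead if $M<J(\sigma_L)$. The claim follows from (2), (3) and Theorem 3.

**(b) Unknown rates.** Put $\Gamma=J^*$ for FL and AG, and $\Gamma=\min\{J^*,M\}$ for OS. Divide time into phases, with phase $k$ of length $k$.

At the start of phase $k$, let $\hat\lambda$ be the vector of empirical rates so far, with $\hat\lambda=0$ in phase 1. The elapsed time is $k(k-1)/2$, so the Poisson variance gives $\mathbb E\|\hat\lambda-\lambda\|_1=O(1/k)$.

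During phase $k$, follow a timetable of length $k$ whose value of $J$ under $\hat\lambda$ is within $1/k$ of the infimum. In OS, use Chase instead if the value of $M$ under $\hat\lambda$ is smaller. Here $M=0$ at the zero vector.

For every $\sigma$, the value $J(\sigma)$ is $B$-Lipschitz in the rates for the $\ell_1$ norm, because prices lie in $[0,B]$. The same holds for $M$, because
$$\frac{\partial M}{\partial\lambda_x}=\frac2\Lambda\sum_y\lambda_yd(x,y)-\frac M\Lambda\in[-B,B].$$
By (9), the true value of the chosen policy thus has expectation at most $\Gamma+O(1/k)$. The arrivals in phase $k$ are independent of $\hat\lambda$. Hence the expected cost of the phase is at most $k\Gamma+O(1)$. The same bound holds if the input ends during the phase, and later phases then cost nothing.

There are $O(\sqrt T)$ phases meeting $[0,T]$, and their total length is $T+O(\sqrt T)$. So $\mathbb E\,\mathrm{ALG}_T\le\Gamma T+O(\sqrt T)$. Apply (2) and Theorem 3. ∎

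## 6. Proof of Theorem 2

Call an algorithm for FL or AG *balanced* if, at all times, every set $Q$ of pending requests has total age at most $c(Q)$. Serving requests preserves this condition. So does an arrival, since $c$ is monotone. Let $W_i$ be the algorithm's waiting time for request $i$.

**Lemma 7.** Every balanced algorithm satisfies $\mathbb E\sum_{i\in I_T}W_i\le(T+B)J^*$.

*Proof.* Balance for singletons gives $W_i\le s_{x_i}\le B$. In particular, all requests are served by time $T+B$.

Fix a structure $S$ and a time $t$. Apply balance and (1) to the pending requests whose age exceeds their distance to $S$. This gives
$$\sum_{i\text{ pending at }t}\big(t-a_i-d(x_i,S)\big)_+\le c(S).$$
Integrating over $t\in[0,T+B]$ yields
$$\frac12\sum_i\big(W_i-d(x_i,S)\big)_+^2\le(T+B)\,c(S).\tag{10}$$

Now fix any timetable $\sigma$ of length $L$, and put $\bar P_x=\frac1L\int_0^LP_\sigma(x,a)\,da$. For $W\le s_x$ and $a\in[0,L]$,
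$$W-P_\sigma(x,a)\le\sum_{(t,S)\in\sigma,\ t\ge a}\big(W-d(x,S)-(t-a)\big)_+.$$
If the price is $s_x$, the left side is nonpositive. Otherwise it is at most one of the terms on the right. Averaging over $a$ gives
$$W\le\bar P_x+\frac1{2L}\sum_{(t,S)\in\sigma}\big(W-d(x,S)\big)_+^2.$$

Apply this to every request and use (10). On every input,
$$\sum_iW_i\le\sum_i\bar P_{x_i}+(T+B)\,\frac{c(\sigma)}L.$$
The right side has expectation at most $(T+B)J(\sigma)$. Take the infimum over $\sigma$. ∎

### 6.1 Greedy

Greedy is balanced, and its service cost equals its waiting cost. By Lemma 7,
$$\mathbb E\,\mathrm{ALG}_T\le2(T+B)J^*.$$
Theorem 3 and (2) give the constants in part (a). On a tree with one root and no activation cost, this is exactly the algorithm asked about in [3, Section 9].

If no new request arrives, the next service occurs at time
$$\min_{Q\ne\emptyset}\frac{c(Q)+\sum_{i\in Q}a_i}{|Q|},$$
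where $Q$ ranges over sets of pending requests. For FL, try every facility $f$ and every size $|Q|$, and take the requests with the smallest values of $a_i+d(x_i,f)$. For AG on a tree, try every root. A bottom-up dynamic program, indexed by a vertex and the number of requests chosen below it, minimizes the numerator for every size. Both computations take polynomial time. This proves (a).

### 6.2 Aggregation on arbitrary graphs

Prize-collecting subroutines were used for delay problems in [5]. We use the Goemans–Williamson algorithm [12], with the following guarantee (see also [13]). Given a root and nonnegative vertex prizes $\pi$, it finds in polynomial time a tree $R$ containing the root such that
$$\operatorname{len}(R)+2\pi(\overline R)\le2\big(\operatorname{len}(R')+\pi(\overline{R'})\big)$$
for every tree $R'$ containing the root. A bar denotes the vertices outside a tree. Equivalently,
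$$2\pi(R)-\operatorname{len}(R)\ge2\big(\pi(R')-\operatorname{len}(R')\big).\tag{11}$$

Add a super-root, joined to each root $r$ by an edge of length $c_r$. A tree containing the super-root splits into AG services of the same total cost. Serve requests with $s_x=0$ immediately, and let $s_{\min}$ be the least positive $s_x$. Put $\varepsilon=10^{-4}$.

To *test* a time $t$, give each vertex a prize $\pi_t$ equal to the total age at time $t$ of its currently pending requests. Then run the prize-collecting algorithm from the super-root. The test *succeeds* if $\operatorname{len}(R)<2\pi_t(R)$. If it fails, (11) shows that the pending set is balanced at time $t$.

After each arrival or service, at time $t_0$, suppose that $m\ge1$ requests are pending. Start from $[t^-,t^+]=[t_0,t_0+2B]$ and bisect, maintaining two properties:

* the pending set is balanced at $t^-$;
* the test succeeds at $t^+$.

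Initially, the first property holds by induction. The second holds because a singleton violates balance at $t_0+2B$. Stop when $2m(t^+-t^-)\le\varepsilon s_{\min}$.

At time $t^-$, buy the tree $R$ found for $t^+$ and serve all pending requests on it. If a request arrives before then, plan again instead.

This algorithm is balanced and runs in polynomial time. A purchased tree contains a pending request, so $\operatorname{len}(R)\ge s_{\min}$. Therefore
$$\operatorname{len}(R)<2\pi_{t^+}(R)\le2\pi_{t^-}(R)+\varepsilon\operatorname{len}(R).$$
The total service cost is thus at most $\frac2{1-\varepsilon}\sum_iW_i$. By Lemma 7,
$$\mathbb E\,\mathrm{ALG}_T\le3.0003\,(T+B)J^*.\tag{12}$$
Since $3.0003\cdot4.999<15$, part (b) follows.

### 6.3 Online service in arbitrary metrics

We use a metric analogue of the centroid home of [1]. For a vertex $z$, let $r(z)$ be the least radius of a closed ball about $z$ with total rate greater than $\Lambda/2$. Choose a home $h$ minimizing $r(h)$.

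The balls about $z$ and $h$ intersect, so $d(z,h)\le r(z)+r(h)\le2r(z)$. By the minimality of the radius $r(z)$,
$$\sum_{y:\ d(z,y)\ge d(z,h)/2}\lambda_y\ \ge\ \Lambda/2\qquad\text{for every }z.\tag{13}$$

Consider the AG instance with all edge lengths doubled, the single root $h$, and no activation cost. Move the server to $h$ and simulate the algorithm of Section 6.2 on this instance. Perform each service as a depth-first tour from $h$, which has the same cost. Any request visited early only waits less.

Let $J_h^*$ be the timetable infimum of this AG instance. Below, $J^*$ and $M$ refer to the OS instance.

**Lemma 8.** $J_h^*\le17\min\{J^*,M\}$.

*Proof.* By (13), $\frac1\Lambda\sum_y\lambda_yd(x,y)\ge d(x,h)/4$ for every $x$. The empty AG timetable therefore gives
$$J_h^*\le\sum_x2\lambda_xd(x,h)\le8M.$$

Now take an OS timetable $\sigma$ of length $L$. Split its stops into consecutive *pieces*. A piece starting at stop $z$, with $\rho=d(z,h)$, is the longest run of stops whose walk from $z$ has length at most $\rho/3$. The piece is active from the time of its first stop until the next piece starts, or until $L$ if it is the last.

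For each piece, take a tree of original length at most $4\rho/3$ containing $h$ and the stops of the piece. Schedule this tree at both ends of the active interval. This defines an AG timetable $\sigma'$.

*Cost.* With doubled lengths, the two copies cost at most $16\rho/3$. For every piece but the last, the walk from its first stop to the first stop of the next piece is longer than $\rho/3$. Hence $c(\sigma')\le16c(\sigma)+3B$.

*Prices.* Fix a time $a$ that is not a stop time. Let the active piece start at stop $z$, with $\rho=d(z,h)$, and end at time $\tau$. Put $m=\min\{\tau-a,\rho/3\}$.

If $d(z,y)\ge\rho/2$, a round trip to $y$ from any stop of this piece costs at least $\rho/3$. Using a later piece requires a wait of at least $\tau-a$. So $P_\sigma(y,a)\ge m$, and (13) gives
$$\Lambda m\le2\sum_y\lambda_yP_\sigma(y,a).\tag{14}$$

Now consider any $x$. If $P_\sigma(x,a)$ is attained in a later piece, the tree at the start of that piece gives $P_{\sigma'}(x,a)\le P_\sigma(x,a)$.

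Otherwise it is attained at a stop $z'$ of the active piece. In $\sigma'$, we may wait for the tree at time $\tau$, or serve $x$ immediately from $h$. Since $d(z',h)\le4\rho/3$,
$$P_{\sigma'}(x,a)\le2d(x,z')+\min\{\tau-a,\ 8\rho/3\}\le P_\sigma(x,a)+8m.$$

By (14), $\sum_x\lambda_xP_{\sigma'}(x,a)\le17\sum_x\lambda_xP_\sigma(x,a)$. Thus $J(\sigma')\le17J(\sigma)+3B/L$. Concatenating copies of $\sigma$ makes $L$ arbitrarily large without increasing $J(\sigma)$. So $J_h^*\le17J^*$. ∎

Combine Lemma 8 with (12), Theorem 3 and (2). Since $3.0003\cdot17\cdot5.854<300$, part (c) follows. This completes the proof of Theorem 2. ∎

## 7. What remains open

We do not claim that our constants are tight. For FL and AG, the best lower bound we know is the TCP bound of [2]. On trees with a single root and known rates, the upper bound 2.111 of [2] remains better than our general bound. We have not optimized the polynomial-time constant for online service. The Steiner forest and multi-server questions of [3] are not addressed here.
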